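\documentclass[amsmath,amssymb,aps,prb,onecolumn]{revtex4}

\newcommand{\el}{{\rm el}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Exact localization length for co-tunneling through semiconducting nanocrystal arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the probability that an electron co-tunnels across $N$ grains of a semiconducting nanocrystal array at low temperature $T$. We work to lowest order in the intergrain coupling, with Poisson level statistics and any ratio of the charging energy $E_c$ to the level spacing. The interference of all shortest paths and all elastic and inelastic channels are included. We prove that the decay exponent is a function of the product $NT$. Elastic co-tunneling determines it for $NT\to0$. For $NT\to\infty$ the elastic share of the probability is exponentially small in $N$, however low the temperature, and the localization length becomes independent of $E_c$. On the square lattice we obtain this length in closed form for every direction.
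\end{abstract}

\maketitle

Solids assembled from semiconductor nanocrystals are attractive for photovoltaics and detectors because their properties can be adjusted through the size and spacing of the grains. When the grains are weakly coupled, these solids conduct by hopping~\cite{Yu04}. The quantity that links their structure to their conductivity is the localization length $\xi$, defined by the decay $P\sim e^{-r/\xi}$ of the probability of transferring an electron over a distance $r$.

A grain enters this problem through (i) its charging energy $E_c$ and (ii) its mean level spacing $\delta$. In a metal $\delta\ll E_c$, whereas in a semiconductor the two are comparable. Well below both scales the conductivity often follows the Efros-Shklovskii law $\ln\sigma\simeq-\sqrt{T_0/T}$, with $T_0\propto1/\xi$~\cite{Efros,Yu04,Skinner12}.

Long hops proceed by co-tunneling through virtual states of the intermediate grains~\cite{Averin90}. The passage through a grain is \textit{elastic} if it leaves the state of that grain unchanged, and \textit{inelastic} otherwise. The theory for metallic arrays was developed in Refs.~[\onlinecite{Feigelman05,Beloborodov05}]; see also Refs.~[\onlinecite{RMP,Ioselevich17}]. Beloborodov, Glatz, and Vinokur~\cite{BGV} extended it to $\delta\sim E_c$. For an array of period $a$ with escape time $\tau_{\rm esc}$, they estimated $\xi^{\el}\sim a/\ln[\tau_{\rm esc}\max(E_c,\delta)]^2$ and $\xi^{\rm inel}\sim aT/\delta$. They concluded that elastic processes dominate when $T\ll\min(\delta,E_c)$.

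These works obtain $\xi$ by multiplying averaged probabilities along a single string of grains. The true amplitude is a sum of exponentially many terms of random sign. For noninteracting electrons such sums have long been compared with directed polymers~\cite{NSS,Medina89}. Solvable polymers have been used in that context either as an analogy or by choosing special positive weights~\cite{Prior09,Somoza15,Kotowski}.

In this paper we show that the Hamiltonian of Ref.~[\onlinecite{BGV}], with Poisson levels, leads to a solvable polymer without any further tuning. Consider a hop by a lattice vector $x$ with components $x_\mu\ge0$, which crosses $N=|x|=\sum_\mu x_\mu$ junctions. We find the exponent of the total probability as $N\to\infty$ and $T\to0$, for every limiting value of $NT$ and in any dimension $d$; see Eq.~(\ref{eq.main}). For $d=2$ and $NT\to\infty$ the result is $\xi=\xi_*$, where
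\begin{equation}\label{eq.xistar}
\frac{r}{\xi_*}=(x_1+x_2)\ln\frac1b+\sup_{0<\theta<1/2}\Big[x_1\,\psi(\theta)+x_2\,\psi\big(\tfrac12-\theta\big)\Big].
\end{equation}
Here $\psi$ is the digamma function. For tunneling matrix elements of variance $t^2$, the constant is $b=2t^2/\delta^2$ if they are real and $b=\pi^2t^2/4\delta^2$ if they are complex. Equation~(\ref{eq.xistar}) holds for every $E_c/\delta$. The elastic length is strictly shorter when $E_c>0$, and it tends to $\xi_*$ as $E_c/\delta\to0$.

We describe spinless electrons on the grains $y\in\mathbb Z^d$ by the Hamiltonian with diagonal Coulomb interaction,
\begin{equation}\label{eq.ham}
{\cal H}=\sum_y{\cal H}_y+\sum_{\av{yy'}}\sum_{k,k'}\big(t^{kk'}_{yy'}\,c^\dagger_{yk}c_{y'k'}+{\rm h.c.}\big),
\qquad
{\cal H}_y=\sum_k e_{yk}\,c^\dagger_{yk}c_{yk}+E_c\,m_y^2 .
\end{equation}
The $t^{kk'}_{yy'}$ are independent centered Gaussian variables, real or circular complex. The operator $m_y$ counts electrons in excess of the ground state of the grain, and the random offset potential is absorbed into the levels $e_k$. In the ground state the levels $k\le0$ are filled and the levels $k\ge1$ are empty. The Green function of the grain then has poles at $\Delta_k=e_k+E_c>0$ for $k\ge1$ and at $\Delta_k=e_k-E_c<0$ for $k\le0$.

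The grains are statistically independent, with Poisson levels and offsets spread uniformly over a wide range. Such an offset selects the interval $(\Delta_0,\Delta_1)$ with probability proportional to its length and puts the Fermi level uniformly inside it. The pair $(\Delta_0,\Delta_1)$ therefore has density proportional to $e^{-(\Delta_1-\Delta_0)/\delta}$ in the region $\Delta_1-\Delta_0>2E_c$. Accordingly, we define the ensemble by taking $\{\Delta_k\}$ to be a Poisson process of density $1/\delta$ conditioned on the event
\begin{equation}\label{eq.A}
{\cal A}=\{\Delta_1-\Delta_0>2E_c\},\qquad \Prob({\cal A})=(1+u)e^{-u},\qquad u=2E_c/\delta .
\end{equation}
Angular brackets denote the disorder average. The letters $C$ and $c$ denote positive constants that depend only on $d$ and $u$.

The electron starts at the Fermi level in one orbital at the origin. It ends in one orbital at $x$, where a bath accepts with equal weight any energy not below $-\Omega$. Thus $\Omega\ge0$ is the energy that the hop can release. Each of the other grains carries its ground-state charge and is in a state $\alpha_y$ with Gibbs probability $p_{\alpha_y}\propto e^{-E_{\alpha_y}/T}$. Energies are counted from the ground state $\alpha=0$. By the golden rule, the transfer rate is proportional to
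\begin{equation}\label{eq.P}
P=\frac1{t^2}\sum_{\alpha,\alpha':\ {\cal E}'\le{\cal E}+\Omega}p_\alpha\,|A_{\alpha'\alpha}|^2,
\qquad {\cal E}=\sum_yE_{\alpha_y},\quad {\cal E}'=\sum_yE_{\alpha'_y},
\end{equation}
where $p_\alpha=\prod_yp_{\alpha_y}$. The terms with $\alpha'=\alpha$ make up the elastic probability $P^{\el}$.

As in the works cited above, $A$ is taken at its lowest nonvanishing order, $t^N$. At this order each junction of one directed path from $0$ to $x$ acts once. The time-ordered product of the $N$ tunneling operators then splits into factors $\langle\alpha'_y|{\cal T}c_{yk'}c^\dagger_{yk}|\alpha_y\rangle$, one for each intermediate grain. These factors are even in the fermion operators, so no extra signs arise. Integration over the times sums all orderings~\cite{Feigelman05,Beloborodov05} and gives the matrix product
\begin{equation}\label{eq.amp}
A_{\alpha'\alpha}=\sum_{\rm paths}t_{xy_{N-1}}\Gamma_{y_{N-1}}\cdots t_{y_2y_1}\Gamma_{y_1}t_{y_10},
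\qquad
\Gamma^{\alpha'\alpha}_{k'k}(\omega)=\Big\langle\alpha'\Big|\,c_{k'}\frac1{\omega+E_\alpha-{\cal H}_y}c_k^\dagger+c_k^\dagger\frac1{\omega'-E_\alpha+{\cal H}_y}c_{k'}\Big|\alpha\Big\rangle .
\end{equation}
The paths must contain every grain whose state changes. The electron enters a grain with energy $\omega$ and leaves it with $\omega'=\omega+E_\alpha-E_{\alpha'}$. The nonzero elements of the vertex $\Gamma$ are
\begin{equation}\label{eq.vertex}
\Gamma^{\alpha\alpha}_{kk}=\frac{1-n_k}{\omega-e_k-E_c}+\frac{n_k}{\omega-e_k+E_c},
\qquad
\Gamma^{\alpha'\alpha}_{k'k}=\pm\Big[\frac1{\omega-e_k-E_c}-\frac1{\omega-e_k+E_c}\Big].
\end{equation}
Here $n_k$ are the occupation numbers in $\alpha$. In the second expression, $\alpha'$ is obtained from $\alpha$ by filling $k$ and emptying $k'$.

{\it Elastic co-tunneling.---}We begin by removing the random signs from Eq.~(\ref{eq.amp}). This step holds for any matrices $\Gamma_y$ of finite Hilbert-Schmidt norm that do not depend on the tunneling elements. Fix these matrices, and let $\phi_y$ be the vector of amplitudes leaving grain $y$. Then $\phi_0=1$ and
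\[
\phi_y=\Gamma_y\sum_{y'\to y}t_{yy'}\phi_{y'},
\]
where $y'$ runs over the neighbors of $y$ in the preceding layer $|y'|=|y|-1$.

Given the earlier layers, the components of the last sum are independent Gaussian variables of variance $t^2\sum_{y'\to y}\|\phi_{y'}\|^2$. Different grains of one layer are reached through different junctions, so their sums are conditionally independent. Dividing each sum by its standard deviation thus gives standard Gaussian vectors $\zeta_y$ that are independent of one another and of the $\Gamma$'s. (Gaussian isotropy is used in a similar way for products of random matrices~\cite{Newman86}.) We obtain the exact recursion
\begin{equation}\label{eq.rec}
\|\phi_y\|^2=b\,W_y\sum_{y'\to y}\|\phi_{y'}\|^2,
\qquad W_y=\epsilon^2\|\Gamma_y\zeta_y\|^2,
\qquad \epsilon^2=\frac{t^2}b=\frac{\delta^2}{\pi\av{|\zeta|}^2}.
\end{equation}
The last equality defines $b$. For a single Gaussian component $\av{|\zeta|}^2$ equals $2/\pi$ (real) or $\pi/4$ (complex), which gives the values quoted above.

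Let $Z(x)=\sum_{\rm paths}\prod_{n=1}^NW_{y_n}$, and let $Z^\circ(x)$ be the same sum without the weight at the endpoint $x$. Then
\begin{equation}\label{eq.polymer}
|A|^2/t^2=b^{N-1}|\zeta|^2\,Z^\circ(x)\qquad\text{in distribution},
\end{equation}
where $\zeta$ is an independent standard Gaussian number. The interference sum has become the partition function of a directed polymer with positive weights.

We need two general facts about polymers whose weights are independent, identically distributed, and obey
\begin{equation}\label{eq.tail}
\Prob(|\ln W|>v)\le Ce^{-v/2}.
\end{equation}
The first is a continuity estimate of the type given by Martin~\cite{Martin04}. Call a set of sites a chain if it lies on one directed path to $x$. Each coordinate is nondecreasing along a chain, so the number ${\cal N}_m$ of chains of $m\le N$ sites satisfies
\begin{equation}\label{eq.chains}
{\cal N}_m\le\binom{N+m}m^d\le\Big[\frac{(2N)^m}{m!}\Big]^d .
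\end{equation}
Mark sites independently with probability $p$, and let $K$ be the largest number of marked sites on a path. Then $\Prob(K\ge m)\le\min\{1,(2Np^{1/d})^m/m!\}$, and summation over $m$ gives $\av K\le CNp^{1/d}$. Now take independent copies of a pair $(W,W')$ at the sites, mark those where $|\ln(W/W')|>v$, and integrate over $v$. This yields
\begin{equation}\label{eq.cont}
\av{\big|\ln Z-\ln Z'\big|}\le CN\int_0^\infty\Prob\big(|\ln(W/W')|>v\big)^{1/d}\,dv .
\end{equation}
By dominated convergence, the integral vanishes when $W'/W\to1$ in probability and Eq.~(\ref{eq.tail}) holds uniformly.

The second fact is the existence of the free energy. The function $\av{\ln Z(x)}$ is superadditive, and Eq.~(\ref{eq.cont}) with $W'=1$ bounds it by $CN$. Hence
\[
f(x)=\lim_{M\to\infty}M^{-1}\av{\ln Z(Mx)}\ \ge\ \av{\ln Z(x)}
\]
exists and is homogeneous and superadditive. We extend it to rational vectors by homogeneity. From now on, $N\to\infty$ means that $x$ runs through the multiples of a fixed lattice vector.

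For a grain in its ground state, crossed elastically at energy $\omega$, the weight is
\begin{equation}\label{eq.W}
W(\omega)=\epsilon^2\sum_k\frac{|\zeta_k|^2}{(\omega-\Delta_k)^2}.
\end{equation}
We denote the corresponding free energy by $f_\omega$; by symmetry, $f_{-\omega}=f_\omega$. Let $W_*$ be the same sum over an unconditioned Poisson process, with free energy $f_*$. The exponential formula for Poisson sums gives
\begin{equation}\label{eq.stable}
\av{e^{-\lambda W_*}}=\exp\Big[-\int\frac{d\Delta}\delta\av{1-e^{-\lambda\epsilon^2|\zeta|^2/\Delta^2}}\Big]=e^{-2\sqrt\lambda}.
\end{equation}
This is L\'evy's stable law of index $1/2$, with density $\pi^{-1/2}W^{-3/2}e^{-1/W}$. In other words, $1/W_*$ has the gamma distribution of shape $1/2$.

Sepp\"al\"ainen~\cite{Seppalainen} solved the planar polymer whose inverse weights are gamma distributed with shape $\mu$ and unit scale. Its free energy is $\inf_{0<\theta<\mu}[-x_1\psi(\theta)-x_2\psi(\mu-\theta)]$. Therefore, for $d=2$,
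\begin{equation}\label{eq.fstar}
f_*(x)=-\sup_{0<\theta<1/2}\Big[x_1\psi(\theta)+x_2\psi\big(\tfrac12-\theta\big)\Big].
\end{equation}
The charging energy enters only through the conditioning on $\cal A$. Four properties describe its effect.

(i) The weight $W(\omega)$ is comparable to $W_*$, uniformly in $\omega$. The event $\cal A$ survives the removal of points, while the sum (\ref{eq.W}) grows when points are added. The Harris-FKG inequality~\cite{LastPenrose} states that increasing functions of a Poisson process are positively correlated. It gives the first of the bounds
\begin{equation}\label{eq.compare}
\Prob\big(W(\omega)>v\big)\le\Prob(W_*>v),
\qquad
\av{e^{-\lambda W(\omega)}}\le e^{-c\sqrt\lambda}.
\end{equation}
For large $\lambda$ the second follows from Eq.~(\ref{eq.stable}), because conditioning increases a positive average by at most a factor $1/\Prob({\cal A})$. For bounded $\lambda$, consider configurations with exactly one point in $[-2E_c,2E_c]\cup[\omega-\delta,\omega+\delta]$. They all belong to $\cal A$. Those in which this point alone contributes more than $1/\lambda$ to $W(\omega)$ have probability at least $c\sqrt\lambda$. Thus $\av{e^{-\lambda W}}\le1-(1-e^{-1})c\sqrt\lambda$, as required. Equation~(\ref{eq.compare}) implies Eq.~(\ref{eq.tail}) and also $f_\omega\le f_*$.

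(ii) The logarithm of $Z$ is self-averaging. We adapt the martingale method of Ref.~[\onlinecite{LiuWatbled}] to our weights, whose mean is infinite. For a given layer $n$ write $Z=\sum_{|y|=n}h_yW_y$, where the coefficients $h_y\ge0$ do not depend on that layer, and put $\Lambda=(\sum_y\sqrt{h_y})^2$. Fix all other layers. By Eqs.~(\ref{eq.stable}) and (\ref{eq.compare}), $Z/\Lambda$ is stochastically smaller than $W_*$, and its Laplace transform is at most $e^{-c\sqrt\lambda}$. The conditional average of $e^{|\ln(Z/\Lambda)|/4}$ is therefore at most $C$.

Now reveal the layers in order, and consider the martingale of conditional averages of $\ln Z$. Since $\Lambda$ does not involve layer $n$, the $n$th increment is the same for $\ln Z$ as for $\ln(Z/\Lambda)$. This increment $X$ has zero conditional mean, and by Jensen's inequality $e^{|X|/4}$ has bounded conditional mean. The conditional mean of $e^{sX}$ is thus at most $1+Cs^2$ for $|s|\le1/8$. Consequently, for all $\omega$ and $x$,
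\begin{equation}\label{eq.conc}
\av{Z^s}\le\exp\big[s\av{\ln Z}+Cs^2N\big],\qquad|s|\le1/8 .
\end{equation}
In particular, $\ln Z=f_\omega(x)+o(N)$ in probability.

(iii) The blockade disappears at high energy. The event $\cal A$ depends only on the points in $[-2E_c,2E_c]$, and their contribution to Eq.~(\ref{eq.W}) vanishes as $\omega\to\infty$. Moreover, $W(\omega)$ is almost surely continuous at any given $\omega$. By Eq.~(\ref{eq.cont}), $f_\omega(x)/|x|$ is continuous in $\omega$ and tends to $f_*(x)/|x|$ as $\omega\to\infty$, both uniformly in $x$.

(iv) At the Fermi level the blockade has a strictly positive cost:
\begin{equation}\label{eq.strict}
f_*(x)-f_0(x)\ge cN\quad(u>0),
\qquad
f_*(x)-f_0(x)\le C_d\,N\,u^{2/d}\ln(1/u)\quad(u\le\tfrac12),
\end{equation}
where $C_d$ depends only on $d$. To prove the first bound, note that conditioning on $\cal A$ changes only the distribution of the length $\Delta_1-\Delta_0$. The ratio $\Delta_1/\Delta_0$ and the other spacings are independent of that length. Couple the two lengths by their quantiles, keeping the other variables equal. Every $|\Delta_k|$ then increases strictly under the conditioning, so $W(0)<W_*$ almost surely. Mark the sites where $\ln[W_*/W(0)]<v$, with $v>0$ so small that $\av K\le N/2$. It follows that $f_*-f_0\ge vN/2$.

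For the second bound, couple the weights so that they coincide with probability $\Prob({\cal A})\ge1-u^2/2$. The constant in Eq.~(\ref{eq.tail}) is uniform for $u\le1/2$. Equation~(\ref{eq.cont}), with the integrand bounded by $\min(u^2,Ce^{-v/2})^{1/d}$, gives the result.

Equations (\ref{eq.polymer}) and (\ref{eq.conc}) now give the elastic localization length at $T=0$:
\begin{equation}\label{eq.xiel}
r/\xi^{\el}=N\ln(1/b)-f_0(x).
\end{equation}
By Eq.~(\ref{eq.strict}), it approaches Eq.~(\ref{eq.xistar}) for small nanocrystals, $\delta\gg E_c$.

Along a lattice axis there is only one path, so $f_0=N\av{\ln W(0)}$, and this can be evaluated at any $u$. Take real matrix elements, measure energies in units of $\delta$, and put $R(v)=\sqrt{v^2+\lambda}$. A pole at distance $v$ contributes a factor $R'(v)$ to $\av{e^{-\lambda W(0)}}$, and all poles beyond it on the same side contribute $e^{v-R(v)}$. Averaging over the two nearest poles and using Frullani's integral for the logarithm, we find
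\begin{equation}\label{eq.axis}
\frac a{\xi^{\el}}=\ln\frac1{4e^\gamma b}+\int_0^\infty\frac{d\lambda}\lambda\Bigg[\frac{e^u}{1+u}\iint\limits_{\substack{v,v'>0\\ v+v'>u}}R'(v)R'(v')\,e^{-R(v)-R(v')}\,dv\,dv'-e^{-2\sqrt\lambda}\Bigg],
\end{equation}
where $\gamma$ is Euler's constant.

{\it Inelastic co-tunneling.---}We turn to the full sum (\ref{eq.P}), with $E_c>0$. An electron can take an energy $w$ from one thermally excited grain and then continue elastically. It pays the factor $e^{-w/T}$ once, but by (iii) and (iv) it can gain at every later grain. To describe this competition, define
\begin{equation}\label{eq.Phi}
F_w(x)=\sup\sum_jf_{\omega_j}(z_j),
\qquad
\Phi_\tau(x)=\sup_{w\ge0}\Big[F_w(x)-\frac{Nw}\tau\Big].
\end{equation}
The first supremum runs over finite decompositions $x=\sum_jz_j$ into nonnegative rational vectors and over energies $0\le\omega_j\le w$. At $\tau=0$ only $w=0$ is allowed. Superadditivity, (i), and (iii) give
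\[
\Phi_0=f_0,\qquad\Phi_\infty=f_*.
\]

Our main result is the following. Let $N\to\infty$, $T\to0$, and $\Omega\to0$, with $NT\to\tau\in[0,\infty]$. Then, in probability,
\begin{equation}\label{eq.main}
\ln P=N\ln b+\Phi_\tau(x)+o(N),
\qquad
\ln P^{\el}=N\ln b+f_0(x)+o(N).
\end{equation}
For $\tau=\infty$ and $d=2$, this and Eq.~(\ref{eq.fstar}) give Eq.~(\ref{eq.xistar}). We prove Eq.~(\ref{eq.main}) by matching upper and lower bounds on $\tilde P=P/b^{N-1}$.

For the upper bound we use fractional moments, which remain finite in spite of resonances~\cite{AM}. Fix $s\in(0,1/8]$, $\eta\in(0,1)$, and an auxiliary energy $\Theta>0$. Write each vertex as
\[
\Gamma^{\alpha'\alpha}=\delta_{\alpha'\alpha}\Gamma^{00}+D^{\alpha'\alpha},\qquad D^{00}=0,
\]
and expand Eq.~(\ref{eq.amp}) in $D$. The grains that carry $D$ form a chain $S=\{y_1,\dots,y_m\}$. The corresponding term $A_S$ leaves all other grains unchanged and does not depend on their states. Minkowski's inequality for the norm $P^{1/2}$, followed by subadditivity of powers below one, gives
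\begin{equation}\label{eq.frac}
P^s\le\sum_S\ \sum_{\alpha_S,\alpha'_S:\ {\cal E}'\le{\cal E}+\Omega}e^{-s{\cal E}/T}\,|A_S/t|^{2s}.
\end{equation}
Here the states and the energies ${\cal E},{\cal E}'$ refer only to the grains of $S$.

The chain cuts the hop into segments $z_0,\dots,z_m$, crossed at energies $\omega_0=0,\omega_1,\dots,\omega_m$. These energies depend only on the grains of $S$. Apply the reduction (\ref{eq.polymer}) to $A_S$, setting the vertices of the other grains in the layers of $S$ to zero. Given the spectra in $S$, the quantity $|A_S/t|^2/b^{N-1}$ becomes a product of independent factors: $|\zeta|^2$, one $Z^\circ(z_j)$ for each segment, and one $\epsilon^2\|D\zeta_{y_j}\|^2$ for each grain of $S$.

The $s$th moment of a factor of the last kind is at most $(\epsilon\|D\|)^{2s}$, with the Hilbert-Schmidt norm. For a segment, Eq.~(\ref{eq.conc}) gives
\[
\av{(Z^\circ)^s}=\av{Z^s}/\av{W^s}\le C\exp\big[sf_{\omega_j}(z_j)+Cs^2|z_j|\big].
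\]
The free energies of the segments add up to at most $F_w(x)$, where $w=\max_j|\omega_j|$.

Since $-{\cal E}'\le\omega_j\le{\cal E}$ and ${\cal E}'\le{\cal E}+\Omega$, we have ${\cal E}\ge(w-\Omega)_+$. As soon as $T\le\eta\Theta/2$, it follows that
\begin{equation}\label{eq.split}
\frac{\cal E}T\ge(1-\eta)\frac{(w-\Omega)_+}T+\frac{{\cal E}+{\cal E}'-\Omega}\Theta .
\end{equation}
The first term on the right combines with $F_w$ into at most
\[
\Phi'=\sup_{w\ge0}\big[F_w(x)-(1-\eta)(w-\Omega)_+/T\big].
\]
The second term factorizes over $S$. We average over the grains of $S$ starting from the last one, whose incoming energy is fixed by the earlier ones. Each grain contributes at most
\begin{equation}\label{eq.q}
q=\sup_\omega\av{\sum_{(\alpha,\alpha')\ne(0,0)}e^{-s(E_\alpha+E_{\alpha'})/\Theta}\big(\epsilon\|D^{\alpha'\alpha}(\omega)\|\big)^{2s}}.
\end{equation}

We claim that $q\to0$ as $\Theta\to0$. By Eq.~(\ref{eq.vertex}), for every pair of states,
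\[
\|D^{\alpha'\alpha}(\omega)\|^2\le Y=2\sum_{l=-1}^1\sum_k(\omega+2lE_c-\Delta_k)^{-2}.
\]
Before conditioning on $\cal A$, each of the three sums over $k$ is stable of index $1/2$. Hence $\av{(\epsilon^2Y)^{2s}}\le C$ for all $\omega$. With $Q=\sum_\alpha e^{-sE_\alpha/\Theta}$, the Cauchy-Schwarz inequality gives $q\le C\av{(Q^2-1)^2}^{1/2}$.

To control $Q$, put $d_k=e_k-e_1$ for $k\ge1$ and $d_k=e_0-e_k$ for $k\le0$. At fixed charge, $E_\alpha$ is at least the sum of the $d_k$ over the levels whose occupation differs from the ground state. Thus $Q\le\prod_k(1+e^{-sd_k/\Theta})$. The nonzero $d_k$ form two independent Poisson processes, so
\[
\av{Q^4}\le4^4\exp\Big\{\frac2\delta\int_0^\infty\big[(1+e^{-sv/\Theta})^4-1\big]dv\Big\}<\infty .
\]
The ground state is almost surely nondegenerate, so $Q$ decreases to $1$ as $\Theta\to0$. Dominated convergence proves the claim.

It remains to sum over chains. By Eq.~(\ref{eq.chains}), $\sum_m{\cal N}_m(Cq)^m\le\exp[2dN(Cq)^{1/d}]$. Altogether,
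\begin{equation}\label{eq.upper}
\av{\tilde P^s}\le C\exp\Big[s\Phi'+s\Omega/\Theta+CN\big(s^2+q^{1/d}\big)\Big].
\end{equation}
By Markov's inequality, $\ln\tilde P\le\Phi'+CN(s+q^{1/d}/s)$ with probability tending to one. Choosing first $s$ and then $\Theta$ small makes the second term an arbitrarily small fraction of $N$.

Finally, we compare $\Phi'$ with $\Phi_\tau$. For $\tau=\infty$ we simply use $\Phi'\le f_*$. For $0<\tau<\infty$ we have $\Omega/NT\to0$. The function $\sup_w[F_w/N-\lambda w]$ is convex and finite in $\lambda>0$, hence continuous, so $\Phi'/N$ tends to $\Phi_\tau/N$ as $N\to\infty$ and then $\eta\to0$. For $\tau=0$ the penalty excludes every $w$ bounded away from zero, and $F_w/N\to f_0/N$ as $w\to0$ by (iii). This proves the upper bound on $P$. In $P^{\el}$ all $\omega_j$ vanish, so the same argument applies with $f_0$ in place of $\Phi'$.

For the lower bounds we first treat the grains whose state does not change. We use $\sum_\alpha p_\alpha|A_{\alpha\alpha}|^2\ge|\sum_\alpha p_\alpha A_{\alpha\alpha}|^2$. A path visits each grain at most once, so the amplitude on the right is Eq.~(\ref{eq.amp}) with every $n_k$ replaced by its thermal mean. Call the resulting vertex $\bar\Gamma$ and its polymer weight $\bar W(\omega)$.

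This weight obeys Eq.~(\ref{eq.tail}) uniformly in $T$ and $\omega$. Indeed, it is bounded above by $\sum_{l=-1}^1W(\omega+2lE_c)$. It is bounded below by $\epsilon^2|\zeta_k|^2/(|\omega-e_k|+E_c)^2$, where $e_k$ is the nearest level with $|\omega-e_k|>E_c$, and the mean distance to that level is bounded. Also, $\bar W(\omega')\to W(\omega)$ almost surely as $T\to0$ and $\omega'\to\omega$. By Eq.~(\ref{eq.cont}), replacing $\bar W(\omega')$ by $W(\omega)$ changes $N^{-1}\ln Z$ by an amount that vanishes in this limit. Taking $\omega'=\omega=0$ proves the lower bound on $P^{\el}$, and hence the one on $P$ for $\tau=0$.

For $\tau>0$, fix a decomposition into $m$ segments in Eq.~(\ref{eq.Phi}), scaled in proportion to $x$. Order it so that $0=\omega_0\le\omega_1\le\dots\le\omega_m=w$. Shorten each segment by a small fraction $\eta$, rounding down to a parallel lattice vector. In front of each segment insert a straight run of $L$ grains along an axis with $x_\mu>0$. Complete the route to $x$ by one fixed path, of length at most $\eta N+O(1)$.

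In the $j$th run, select the first grain whose spacing $e_1-e_0$ lies between $\omega_j-\omega_{j-1}$ and $\omega_j-\omega_{j-1}+\eta$. The spacing has a positive density on $(0,\infty)$, so all $m$ grains exist with probability tending to one as $L\to\infty$. In Eq.~(\ref{eq.P}), keep only the terms in which each selected grain starts with one electron promoted from level $0$ to level $1$ and ends in its ground state, while no other grain changes. These terms satisfy the energy constraint. The electron crosses segment $j$ at an energy within $m\eta$ of $\omega_j$, and that energy is independent of the spectra in the segment.

Replace the vertices of the unchanged grains by $\bar\Gamma$, as above, and apply Eq.~(\ref{eq.polymer}). All terms are now nonnegative, so we may discard the paths that miss the runs, the segment endpoints, or the final stretch. The Gibbs factors of the selected grains contribute at least $-(w+m\eta)/T-O(1)$ to $\ln\tilde P$. The $mL$ vertices in the runs contribute $O(1)$ in probability; they are nonzero by Eq.~(\ref{eq.vertex}). The final stretch contributes at least $-C\eta N$ with probability tending to one, by Eq.~(\ref{eq.tail}). The segments are evaluated with Eqs.~(\ref{eq.cont}) and (\ref{eq.conc}). Taking $N\to\infty$, then $L\to\infty$, and then $\eta\to0$, we obtain
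\[
\ln\tilde P\ge\sum_jf_{\omega_j}(z_j)-Nw/\tau-o(N)
\]
in probability. The supremum over decompositions is $\Phi_\tau$, which completes the proof of Eq.~(\ref{eq.main}).

{\it Discussion.---}Equation~(\ref{eq.main}) shows that the limits of long distance and low temperature do not commute. If $T$ and $\Omega$ go to zero first, the localization length is $\xi^{\el}$. If $r\to\infty$ first, it is $\xi_*$, and Eq.~(\ref{eq.strict}) gives $P^{\el}/P\le e^{-cN}$. The condition $T\ll\min(\delta,E_c)$ is therefore not sufficient for elastic co-tunneling to dominate. For $\delta\sim E_c$ the crossover occurs at $r\sim a\delta/T$.

The estimate $\xi^{\rm inel}\sim aT/\delta$ of Ref.~[\onlinecite{BGV}] misses this crossover because it assigns a Boltzmann factor to every grain. The possibility that inelastic channels win over long distances is familiar from phonon-assisted tunneling through amorphous barriers~\cite{GlazmanMatveev}. Here the energy comes from the electrons of the grains themselves.

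In Efros-Shklovskii hopping, the usual estimates for the optimal hop are $N\propto T^{-1/2}$ and $\Omega\propto T^{1/2}$. Such hops have $\tau=0$. For them Eq.~(\ref{eq.main}) proves that all inelastic channels together leave the exponent unchanged, as anticipated in Ref.~[\onlinecite{BGV}]. This is true even though Poisson spectra contain arbitrarily small spacings. The length that enters $T_0$ is then given by Eqs.~(\ref{eq.xiel}) and (\ref{eq.axis}), and by Eq.~(\ref{eq.xistar}) when $\delta\gg E_c$.

Along the axis and the diagonal of a square array, Eq.~(\ref{eq.xistar}) reads
\begin{equation}\label{eq.examples}
\frac a{\xi_*^{\rm axis}}=\ln\frac1{4e^\gamma b},
\qquad
\frac a{\xi_*^{\rm diag}}=\sqrt2\,\ln\frac1{8e^{\gamma+\pi/2}\,b}.
\end{equation}
On the diagonal, the sum over paths raises the probability by a factor $2e^{\pi/2}\approx9.6$ per junction relative to a single string. Counting the paths would give only a factor of $2$. The rest comes from the freedom to pass through grains with large weights. The same formulas hold for hops within a lattice plane of a cubic array, because the shortest paths stay in that plane.

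Our results concern the lowest order in $t$, which is meaningful only for small $b$. We have not controlled higher orders, which cut off the rare resonances. Spin, long-range Coulomb interaction, thermal fluctuations of the grain charges, and phonon broadening of the intermediate levels lie outside the model. The reduction (\ref{eq.polymer}) holds for any level statistics, but the closed form (\ref{eq.xistar}) relies on Poisson levels.

In conclusion, we have determined the exponential decay rate of the total co-tunneling probability in a nanocrystal array, with all shortest paths and all final states included. It interpolates, as a function of $NT$, between an elastic value and a value that is independent of the charging energy. In two dimensions the latter is given exactly by the free energy of the log-gamma polymer of shape $1/2$.

\end{document}
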